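\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\LP}{\mathit{LP}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}

\title{Geometric Hitting Set for Vertical Lines and Horizontal Segments:\\
A $(5/4+\eps)$-Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of hitting a set of vertical lines and (possibly
overlapping) horizontal segments with as few points as possible. Fekete,
Huang, Mitchell, Parekh and Phillips showed that it is NP-hard and gave a
$5/3$-approximation. Raman, Sarkar and Yadav lowered the factor to
$1+1/e\approx 1.368$. We give a deterministic $(5/4+\eps)$-approximation.
More precisely, on an input with $v$ lines our algorithm uses at most
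$(1+\eps)\OPT+v/4$ points, and the exponent of its running time does not
depend on $\eps$. We also observe that hitting lines of 3 slopes has a
$(9/8+\eps)$-approximation.

\medskip\noindent
\textbf{Keywords:} hitting set $\cdot$ line segments $\cdot$ approximation
algorithms
\end{abstract}

\section{Introduction}\label{sec:intro}

In a \emph{geometric hitting set problem} we are given a family of objects in
the plane, and we seek a smallest set of points that meets all of them. For
horizontal segments alone, a greedy sweep along each supporting line is
optimal, and for vertical lines alone the problem is trivial. When both kinds
of objects are present, the problem is NP-hard, as shown by Fekete et
al.~\cite{fekete}, who came to it from the placement of sensors on road
networks. The difficulty is one of coordination: the points chosen on
different horizontal lines should land on different vertical lines.

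Our approach uses the fact that a point whose only task is to hit a vertical
line can slide along that line at no cost. It can therefore also hit any one
segment that crosses the line. Rounding a linear program (LP) may create many
such points. We use them to repair the damage that is done when parts of the
rounded solution are replaced by parts of exact local solutions.

\paragraph{Our results.}
As in~\cite{fekete}, points have unit cost and may be placed anywhere in the
plane. We write $\OPT$ for the size of a smallest hitting set.

(1) Hitting vertical lines and horizontal segments has a deterministic
$(5/4+\eps)$-approximation, for every $\eps>0$. If there are $v$ lines, the
solution has at most $(1+\eps)\OPT+v/4$ points (Theorem~\ref{thm:main}). This
is our main result. The best previous factor was $1+1/e$~\cite{raman}.

(2) Hitting lines of 3 slopes has a $(9/8+\eps)$-approximation
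(Theorem~\ref{thm:three}). This is a short consequence of a pairing argument
from~\cite{fekete} and a known set packing algorithm. The best factor listed
in~\cite{fekete,raman} is $4/3$.

\paragraph{Related Work.}
Fekete et al.~\cite{fekete} gave a combinatorial $5/3$-approximation for
vertical lines and horizontal segments. For lines of 3 slopes they proved
NP-hardness and a factor of $7/5$ for the greedy algorithm, and they noted that
the set cover algorithm of Duh and F\"urer~\cite{duh} gives $4/3$.

Raman, Sarkar and Yadav~\cite{raman} round the natural LP with an independent
random offset on each horizontal line. Every vertical line is then missed with
probability at most $1/e$, which yields the factor $1+1/e$. Their result,
unlike ours, also holds when the points must come from a given weighted set.
For a given finite point set they prove APX-hardness. They further obtain the
factor $e/(e-1)$ for arbitrary axis-parallel segments. Stage~2 of our algorithm
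is their rounding scheme, slightly modified and applied to a stronger LP.

We cut the plane into strips by the shifting technique of Hochbaum and
Maass~\cite{hochbaum}. Cutting a time axis into blocks and larger superblocks,
and treating short and long intervals differently, is an established method in
throughput scheduling; see Chuzhoy, Ostrovsky and Rabani~\cite{chuzhoy}, Im, Li
and Moseley~\cite{im}, and Armbruster et al.~\cite{armbruster}. Exchange graphs
between two hitting sets are familiar from the analysis of local search by
Mustafa and Ray~\cite{mustafa}. The new ingredients here are the use of missed
lines to pay for exchanges (Lemma~\ref{lem:repair}) and the count that shows how
much can be gained in this way (Lemma~\ref{lem:select}).

\section{Hitting Segments and Few Lines}\label{sec:few}

The input is a set $V$ of $v$ distinct vertical lines and a nonempty set $H$ of
closed horizontal segments, with $n=|V|+|H|$. Clearly $v\le\OPT$. A \emph{row}
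is a horizontal line that contains a segment of $H$. Let $P$ consist of all
segment endpoints and all crossings of a row with a line of $V$. The objects
hit by any one point are also hit by a single point of $P$, so some optimal
solution is a subset of $P$. This remains true if segments are deleted, or
shortened to subsegments with endpoints in $P$.

\begin{lemma}\label{lem:exact}
For $k$ lines of $V$ and at most $n$ horizontal segments with endpoints in $P$,
a minimum hitting set contained in $P$ can be found in time $3^k n^{O(1)}$.
\end{lemma}

\begin{proof}
For a row $r$ and a subset $L$ of the lines, let $w(r,L)$ be the least number
of points on $r$ that hit the lines of $L$ and the segments on $r$. To compute
it, take the crossings of $r$ with $L$ and hit the remaining segments greedily.
The optimum is the minimum of $\sum_r w(r,L_r)$ over all partitions of the
lines into (possibly empty) sets $L_r$. Dynamic programming over the rows and
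the subsets of lines finds this minimum with $O(3^k)$ steps per row.
\end{proof}

\section{Hitting Lines and Segments}\label{sec:main}

\begin{theorem}\label{thm:main}
For every $\eps\in(0,1]$ there is a deterministic algorithm that hits $v$
vertical lines and any set of horizontal segments with at most
\[
(1+\eps)\OPT+\frac v4\;\le\;\Bigl(\frac54+\eps\Bigr)\OPT
\]
points. It runs in time $f(\eps)$ times a fixed polynomial in the input size.
\end{theorem}

We first outline the four stages of the algorithm. Stage~1 cuts the plane into
vertical blocks with a constant number of lines each. It arranges that every
segment either lies inside a block or is far longer than a block. Stage~2 rounds
an LP to a set $A$ of about $\OPT$ points that hits all segments. In each large
group of blocks, $A$ misses at most about $3/8$ of the lines. Stage~3 exchanges
parts of $A$ for parts of optimal solutions of the individual blocks. This saves
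points, but it uncovers some long segments. Stage~4 hits those segments on lines
that still need a point anyway. The term $v/4$ arises from balancing the number
of repairs against the number of lines that are available for them.

Throughout, let $q=\lceil 12/\eps\rceil$ and $d_j=(2q^4)^j$. If $v<d_q$, we
solve the instance exactly by Lemma~\ref{lem:exact}. So assume $v\ge d_q$. We
run the four stages for each $j\in\{0,\dots,q-1\}$, with the parameters
\[
d=d_j,\qquad k=2qd,\qquad m=q^2k,\qquad M=qm=d_{j+1},
\]
and we return the smallest of the $q$ solutions.

\subsection{Stage 1: Short and Long Segments}

The \emph{rank} of a point is the number of lines of $V$ that pass through it
or lie to its left. The \emph{rank distance} of two points is the absolute
difference of their ranks. Compute a minimum hitting set $Z\subseteq P$ of $H$
alone, so that $|Z|\le\OPT$. For each $s\in H$ fix a point $z(s)\in Z\cap s$.

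A segment is \emph{long} if its endpoints have rank distance at least $M$. We
\emph{trim} every other segment $s$ to the convex hull of those points of
$P\cap s$ that have rank distance at most $d$ from $z(s)$.

Given a shift $a\in\{0,\dots,k-1\}$, a \emph{block} is a nonempty vertical strip
formed by the points whose rank lies in $[a+ik,\,a+(i+1)k)$, for some integer
$i$. We define \emph{groups} and \emph{zones} in the same way, with $m$ and $M$
in place of $k$. Thus zones are unions of groups, groups are unions of blocks,
and a block contains at most $k$ lines. No long segment fits in one zone. Since
$v\ge M$,
\begin{equation}\label{eq:count}
\text{there are at most $3v/m$ groups and at most $3v/M$ zones.}
\end{equation}

Call a point $z\in Z$ of rank $r$ \emph{exposed} if the integers
$r-d,\dots,r+d$ do not all lie in one interval $[a+ik,\,a+(i+1)k)$. Each $z$ is
exposed for at most $2d=k/q$ shifts. We can therefore choose $a$ so that the set
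$Z_0$ of exposed points has size at most $\OPT/q$. We put $Z_0$ into the
solution and delete the trimmed segments $s$ with $z(s)\in Z_0$. The remaining
trimmed segments are called \emph{short}; each lies inside a block.

Let $H'$ be the set of short and long segments. Any hitting set of $V\cup H'$,
together with $Z_0$, hits $V\cup H$.

\begin{lemma}\label{lem:scale}
For some $j\in\{0,\dots,q-1\}$, the instance $V\cup H'$ has a hitting set of
size at most $(1+2/q)\OPT$.
\end{lemma}

\begin{proof}
Let $O^*\subseteq P$ be optimal for $V\cup H$. Call $z\in Z$ \emph{bad for $j$}
if, on at least one side of $z$ in its row, the nearest point of $O^*$ has rank
distance from $z$ strictly between $d_j$ and $d_{j+1}$. Each $z$ is bad for at
most two values of $j$. Hence for some $j$ there are at most $2|Z|/q$ bad points.

Suppose $O^*$ misses the trimmed version of a segment $s$. The original segment
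contains a point of $O^*$ on some side of $z(s)$, and so it contains the nearest
one on that side. The rank distance of this point from $z(s)$ exceeds $d_j$,
because the point was trimmed away. It is less than $d_{j+1}$, because $s$ is not
long. So $z(s)$ is bad, and $O^*$ together with the bad points hits $V\cup H'$.
\end{proof}

\subsection{Stage 2: Rounding a Linear Program}

For each block $B$ we use Lemma~\ref{lem:exact} to compute a minimum set
$O_B\subseteq P\cap B$ that hits the lines and the short segments in $B$. Write
$x(S)=\sum_{p\in P\cap S}x_p$, and consider the linear program
\begin{alignat*}{2}
\min\ x(P)\quad\text{subject to}\quad
 x(s)&\ge 1 &\quad&\text{for all } s\in V\cup H',\\
 x(B)&\ge |O_B| &&\text{for all blocks } B,\\
 0\le x_p&\le 1 &&\text{for all } p\in P.
\end{alignat*}
Every hitting set of $V\cup H'$ contained in $P$ satisfies these constraints.
Let $x$ be an optimal solution, and let $\LP=x(P)$.

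Given a set $A\subseteq P$, we call a line of $V$ \emph{free} if $A$ misses it.
For a group $\Gamma$, let $v_\Gamma$, $F_\Gamma$ and $R_\Gamma$ be the numbers
of lines, of free lines, and of points of $A$ in $\Gamma$. With
$y^+=\max\{y,0\}$, define the error terms
\[
\delta_\Gamma=\Bigl(\sum_{B\subseteq\Gamma}|O_B|-R_\Gamma\Bigr)^{+},
\qquad
\eta_\Gamma=\Bigl(F_\Gamma-\frac38v_\Gamma\Bigr)^{+}.
\]

\begin{lemma}\label{lem:round}
In deterministic polynomial time we can find a set $A\subseteq P$ that hits
$H'$ and satisfies
\[
|A|+\sum_\Gamma(\delta_\Gamma+\eta_\Gamma)\le\Bigl(1+\frac3q\Bigr)\LP+\frac vq .
\]
\end{lemma}

\begin{proof}
We first describe a random set $A$. In each row, assign to the points $p\in P$,
from left to right, consecutive half-open intervals $J_p\subseteq[0,\infty)$ of
length $x_p$, starting at $0$. Put a \emph{fixed mark} at each positive multiple
of $q$. For each interval $[iq,(i+1)q)$, draw an offset $\theta$ uniformly from
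$[0,1)$, and put \emph{random marks} at the $q$ points of $\theta+\mathbb Z$ in
that interval. All offsets, in all rows, are independent. Let $A$ consist of the
points $p$ for which $J_p$ contains a mark.

The points of a segment of $H'$ occupy a half-open interval of length at
least~$1$. This interval contains a fixed mark, or else it lies inside some
$[iq,(i+1)q)$ and contains a random mark. So $A$ always hits $H'$.

At most $\LP/q$ points have a fixed mark. Every other point $p$ depends on at
most one offset and is chosen with probability $x_p$. The points of a vertical
line lie in different rows, so the line is free with probability at most
$\prod_p(1-x_p)\le 1/e<3/8$. Therefore
\begin{equation}\label{eq:means}
\E|A|\le\Bigl(1+\frac1q\Bigr)\LP,\qquad
\E R_\Gamma\ge x(\Gamma)\ge\sum_{B\subseteq\Gamma}|O_B|,\qquad
\E F_\Gamma\le\frac38v_\Gamma .
\end{equation}

We use the Efron--Stein inequality~\cite{efron,steele}: if $Y$ is a bounded
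function of finitely many independent variables, and $Y_i$ is its value after
the $i$th variable is redrawn independently, then
$\Var Y\le\frac12\sum_i\E(Y-Y_i)^2$. Fix a group $\Gamma$. Let $N_i$ be the
number of points in $\Gamma$ that have no fixed mark and are chosen by the $i$th
offset, and let $N_i'$ be this number after redrawing. Then $N_i\le q$ and
$\sum_i\E N_i\le x(\Gamma)$. Redrawing changes each of $R_\Gamma$ and $F_\Gamma$
by at most $\max\{N_i,N_i'\}$. So both variances are at most
$\sum_i\E N_i^2\le q\,x(\Gamma)$. It follows that
\[
\Psi=|A|+\frac1{q^2}\sum_\Gamma
\Bigl((R_\Gamma-\E R_\Gamma)^2+(F_\Gamma-\E F_\Gamma)^2\Bigr)
\]
has expectation at most $(1+3/q)\LP$.

We find offsets with $\Psi\le\E\Psi$ by the method of conditional expectations.
This takes polynomial time. Indeed, the range of each offset splits into
$O(|P|)$ intervals on which its effect is constant. Moreover, after expanding
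the squares, $\Psi$ is a linear combination of the indicators of polynomially
many events, each of which is a conjunction of conditions on single offsets.

Finally, \eqref{eq:means} gives $\delta_\Gamma\le|R_\Gamma-\E R_\Gamma|$ and
$\eta_\Gamma\le|F_\Gamma-\E F_\Gamma|$. Using $|y|\le y^2/q^2+q^2/4$,
the bound~\eqref{eq:count}, and $m\ge2q^3$, we get
\[
|A|+\sum_\Gamma(\delta_\Gamma+\eta_\Gamma)
\le\Psi+\frac{q^2}{2}\cdot\frac{3v}{m}\le\Psi+\frac vq .\qedhere
\]
\end{proof}

\subsection{Stage 3: Exchanging Clusters}

Fix the set $A$ from Lemma~\ref{lem:round}, and let $O=\bigcup_B O_B$. The set
$A$ hits all segments but may miss lines. The set $O$ hits all lines and short
segments but may miss long segments. We regard $A$ and $O$ as disjoint, so a
common point is present in two copies.

For each block and each row, list the points of $A$ and $O$ that lie in both,
from left to right, breaking ties arbitrarily. Cut the list between any two
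consecutive points of the same set. We call the resulting pieces \emph{chains}.
The points of a chain alternate between $A$ and $O$.

For each line $\ell\in V$ choose a point $o(\ell)\in O$ on $\ell$. If $\ell$ is
not free, also choose a point $a(\ell)\in A$ on $\ell$, and join the chain of
$a(\ell)$ to the chain of $o(\ell)$ by an edge. This defines a multigraph on the
chains, possibly with loops. Its connected components are called
\emph{clusters}. Each cluster lies in a single block. For a cluster $C$, let
\begin{itemize}
\item $c(C)$ be its number of chains, which we call its \emph{size};
\item $l(C)$ be its number of edges;
\item $\Delta(C)$ be its number of $A$-points minus its number of $O$-points;
\item $g(C)$ be $\Delta(C)$ plus the number of free lines $\ell$ with $o(\ell)$
      in $C$, which we call its \emph{gain}.
\end{itemize}
Since clusters are connected and a block has at most $k$ lines,
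\begin{equation}\label{eq:size}
c(C)\le l(C)+1\le k+1 .
\end{equation}
Summing over the clusters in a group $\Gamma$, we have
\begin{equation}\label{eq:sums}
\sum_C l(C)=v_\Gamma-F_\Gamma,\qquad
\sum_C g(C)=R_\Gamma+F_\Gamma-\sum_{B\subseteq\Gamma}|O_B|
\ge F_\Gamma-\delta_\Gamma .
\end{equation}

To \emph{switch} a cluster is to replace its $A$-points by its $O$-points. We
choose the clusters to switch greedily, in each group $\Gamma$ separately. Sort
the clusters of positive gain by nondecreasing ratio $c(C)/g(C)$, and switch the
longest prefix whose total size is at most $v_\Gamma/4$. Let $I_\Gamma$ and
$G_\Gamma$ be the total size and the total gain of this prefix.

\begin{lemma}\label{lem:select}
In every group $\Gamma$ we have
$F_\Gamma-G_\Gamma\le v_\Gamma/4+\delta_\Gamma+\eta_\Gamma+k+1$.
\end{lemma}

\begin{proof}
We drop the subscript $\Gamma$, so in this proof $v$ is the number of lines in
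the group. If all clusters of positive gain are switched, then $G\ge F-\delta$
by~\eqref{eq:sums}, and we are done.

Otherwise, let $\rho>0$ be the ratio of the first cluster in the order that is
not switched. By~\eqref{eq:size} we have $I>v/4-(k+1)$. The quantity $\rho g-c$
is nonnegative for switched clusters and nonpositive for all others. Hence
\begin{equation}\label{eq:threshold}
\rho G-I=\sum_C\bigl(\rho g(C)-c(C)\bigr)^+,
\end{equation}
where the sum is over all clusters in the group. There are three cases.

\begin{enumerate}
\item[(i)] $\rho\le2$. Then $G\ge I/2>v/8-(k+1)/2$. The claim follows from
$F\le3v/8+\eta$.

\item[(ii)] $2<\rho<3$. We claim that every cluster satisfies
\[
(\rho g-c)^+\ge(\rho-2)(2g-l).
\]
This is clear if $l\ge2g$. Otherwise $l\le2g-1$ and $g\ge1$, because $g$ and $l$
are integers and $l\ge0$. The claim then follows from $c\le l+1$ and
\[
\rho g-(l+1)-(\rho-2)(2g-l)=(3-\rho)(2g-1-l)+(\rho-2)(g-1)\ge0 .
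\]
Now \eqref{eq:sums} and \eqref{eq:threshold} give
$\rho G\ge I+(\rho-2)(3F-v-2\delta)$. Therefore
\begin{align*}
\rho(F-G)&\le(6-2\rho)F+(\rho-2)v-I+(2\rho-4)\delta\\
&\le\frac{\rho v}{4}+(6-2\rho)\eta+(2\rho-4)\delta+k+1,
\end{align*}
where we used $F\le3v/8+\eta$ and $I>v/4-(k+1)$. Both $6-2\rho$ and $2\rho-4$
are less than $\rho$, so dividing by $\rho$ gives the result.

\item[(iii)] $\rho\ge3$. Every cluster satisfies
$(\rho g-c)^+\ge(\rho-1)g-l$. For $g\ge1$ this follows from $c\le l+1$, and for
$g\le0$ the right side is nonpositive. Hence
$\rho G\ge I+(\rho-1)(F-\delta)-(v-F)$, and
\[
F-G\le\frac{v-I}{\rho}+\delta\le\frac{3v/4+k+1}{3}+\delta .\qedhere
\]
\end{enumerate}
\end{proof}

\subsection{Stage 4: Repairing the Long Segments}

Let $A'$ be the point set after switching. We call a removed $A$-point a
\emph{left request} if it is the first point in the list of its block and row,
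and a \emph{right request} if it is the last. One point may be both, in which
case it counts as two requests.

\begin{lemma}\label{lem:exchange}
The set $A'$ has the following properties.
\begin{enumerate}
\item[(a)] It hits every line that is not free, and every free line $\ell$ for
which $o(\ell)$ lies in a switched cluster.
\item[(b)] It hits every short segment.
\item[(c)] Every long segment that it misses contains a left request and leaves
the zone of that request to the left, or contains a right request and leaves
the zone of that request to the right.
\end{enumerate}
\end{lemma}

\begin{proof}
If an $A$-point and an $O$-point lie in the same cluster, then one of them
belongs to $A'$. Applied to $a(\ell)$ and $o(\ell)$, this proves the first part
of~(a). The second part is immediate.

A segment contains a contiguous part of each list in its row. If this part has
points of both $A$ and $O$, then it has two consecutive points from different
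sets. They lie in the same chain, so $A'$ hits the segment. This proves~(b),
since a short segment lies in one block and is hit by both $A$ and $O$.

Now let $s$ be a long segment that $A'$ misses. Choose a point of $A$ on $s$,
and let $B$ be its block. The segment leaves the zone containing $B$, say to the
left. Then $s$ contains a nonempty prefix of the list of its row in $B$. By the
previous paragraph, this prefix consists of $A$-points only. All of them were
removed, so the first one is a left request. The other direction is symmetric.
\end{proof}

We say that a point \emph{serves} a left request $u$ if it lies in the row and
the zone of $u$, and is not to the right of $u$. Right requests are treated
symmetrically. By Lemma~\ref{lem:exchange}, it remains to serve all requests and
to hit the lines missed by $A'$. The next lemma shows that these two tasks can
share their points almost perfectly.

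\begin{lemma}\label{lem:repair}
In polynomial time we can extend $A'$ to a hitting set of $V\cup H'$ of size at
most
\[
|A|+\sum_\Gamma\max\{I_\Gamma,\;F_\Gamma-G_\Gamma\}+\frac{3v}{q}.
\]
\end{lemma}

\begin{proof}
Let $\Delta_\Gamma$ be the sum of $\Delta(C)$ over the switched clusters in
$\Gamma$. Then $|A'|\le|A|-\sum_\Gamma\Delta_\Gamma$. By
Lemma~\ref{lem:exchange}(a), the number $F'_\Gamma$ of lines in $\Gamma$ missed
by $A'$ satisfies
\[
F'_\Gamma\le F_\Gamma-G_\Gamma+\Delta_\Gamma .
\]

Consider a switched chain with $\alpha$ points of $A$ and $\omega$ points of
$O$. It contains a left request only if it starts with an $A$-point, and a right
request only if it ends with one. As the chain alternates, exactly
$1+\alpha-\omega\in\{0,1,2\}$ of these two conditions hold. So the number of
requests in $\Gamma$ is at most
\[
t_\Gamma=I_\Gamma+\Delta_\Gamma,\qquad\text{and}\qquad
0\le t_\Gamma\le2I_\Gamma\le m/2 .
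\]
Give the group $t_\Gamma$ \emph{slots}. Label $\min\{t_\Gamma,F'_\Gamma\}$ of
them with distinct lines of $\Gamma$ that $A'$ misses.

We assign requests to slots within each zone. Order the slots of the zone by
their groups, from left to right, and order its left requests in the same way.
Set aside the first $m/2$ left requests, or all of them if there are fewer. For
$i\ge1$, assign left request number $m/2+i$ to slot number $i$. If this request
lies in $\Gamma$, then
\[
\frac m2+i\;\le\;t_\Gamma+\sum_{\Gamma'}t_{\Gamma'}
\;\le\;\frac m2+\sum_{\Gamma'}t_{\Gamma'},
\]
where $\Gamma'$ runs over the groups of the zone strictly to the left of
$\Gamma$. So slot $i$ exists and belongs to one of these groups. We treat the
right requests symmetrically, counting from the right. The left requests use a
prefix of the slots and the right requests use a suffix. These are disjoint,
because the zone has at least as many slots as requests.

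We now place at most one point per slot. If a slot has both a label and a
request, we take the crossing of the line with the row of the request. This
point hits the line and serves the request. If the slot has only a label, we
take any point of the line. If it has only a request, we put back the removed
point. Each missed line that labels no slot gets a point of its own. The number
of points charged to $\Gamma$ in this way is at most
\[
\max\{t_\Gamma,F'_\Gamma\}\le
\Delta_\Gamma+\max\{I_\Gamma,\;F_\Gamma-G_\Gamma\}.
\]
Finally, we put back the points of the requests that were set aside. There are
at most $m$ of them per zone, and so at most $m\cdot3v/M=3v/q$ in total,
by~\eqref{eq:count}. When we add these counts to $|A'|$, the terms
$\Delta_\Gamma$ cancel.
\end{proof}

\subsection{The Approximation Factor}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For every $j$, the set from Lemma~\ref{lem:repair} together with $Z_0$ hits
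$V\cup H$. Take the value of $j$ given by Lemma~\ref{lem:scale}, so that
$\LP\le(1+2/q)\OPT$. We have $I_\Gamma\le v_\Gamma/4$ by construction.
Lemma~\ref{lem:select} and~\eqref{eq:count} then give
\[
\sum_\Gamma\max\{I_\Gamma,F_\Gamma-G_\Gamma\}
\le\frac v4+\sum_\Gamma(\delta_\Gamma+\eta_\Gamma)+(k+1)\frac{3v}{m},
\]
and the last term is at most $6v/q^2\le v/q$. By Lemmas~\ref{lem:round}
and~\ref{lem:repair}, the solution has size at most
\[
|Z_0|+\Bigl(1+\frac3q\Bigr)\LP+\frac v4+\frac{5v}{q}
\;\le\;\Bigl(1+\frac{11}{q}+\frac{6}{q^2}\Bigr)\OPT+\frac v4
\;\le\;(1+\eps)\OPT+\frac v4 .
\]
Here we used $|Z_0|\le\OPT/q$, $v\le\OPT$ and $q\ge12/\eps\ge12$.
Lemma~\ref{lem:exact} is applied only to instances with fewer than $d_q$ lines,
and all other steps take polynomial time.
\end{proof}

\section{Hitting Lines of 3 Slopes}\label{sec:three}

For lines of 3 slopes, points can also be shared freely, since any two lines of
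different slopes cross. The greedy algorithm of Fekete et al.~\cite{fekete}
takes a maximal family of disjoint concurrent triples and then pairs up the
remaining lines. We replace its first step by the algorithm of
Cygan~\cite{cygan}. For any fixed $\eps>0$, that algorithm takes a family of
3-element sets and finds, in polynomial time, a pairwise disjoint subfamily of
at least $3/4-\eps$ times the maximum size.

\begin{theorem}\label{thm:three}
For every fixed $\eps>0$, hitting lines of 3 slopes in the plane has a
polynomial-time $(9/8+\eps)$-approximation.
\end{theorem}

\begin{proof}
Suppose there are $n$ lines and the largest slope class has $b$ of them. Let $K$
be the maximum number of pairwise disjoint concurrent triples. Clearly
$K\le b\le\OPT$. Assign each line to one point of an optimal solution that hits
it. At most $K$ points receive three lines, and the others receive at most two.
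Hence $\OPT\ge(n-K)/2$.

Find $K'\ge(3/4-\eps)K$ disjoint concurrent triples, and hit each with one point.
List the remaining lines class by class, and let
$t=\max\{b-K',\lceil(n-3K')/2\rceil\}$. Lines that are $t$ apart in the list have
different slopes, so $t$ points hit all remaining lines. The total is
\[
\max\Bigl\{b,\Bigl\lceil\frac{n-K'}2\Bigr\rceil\Bigr\}
\le\OPT+\frac{K-K'+1}{2}
\le\Bigl(\frac98+\frac\eps2\Bigr)\OPT+\frac12 .
\]
If $n\ge3/\eps$, then $\OPT\ge1/\eps$ and the claim follows. Smaller instances
are solved by enumeration.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have lowered the approximation factor for hitting vertical lines and
horizontal segments from $1+1/e$ to $5/4+\eps$. We have no matching hardness
result, and the best possible factor remains open.

The constant $1/4$ cannot be improved using only the counts \eqref{eq:size}
and~\eqref{eq:sums}. Take a group with $v$ lines, of which $F$ are free, where
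$v/3\le F\le3v/8$. These counts allow $3F-v$ clusters with $(c,l,g)=(2,1,1)$ and
$v-2F$ clusters with $(c,l,g)=(3,2,1)$. Every selection then has $3G-I\le3F-v$,
and so $\max\{I,F-G\}\ge v/4$. A better bound would have to use more information
about the rounded solution than its numbers of points and of free lines.

Our guarantee is not relative to the natural LP, because we trim segments and
add block constraints. The integrality gap of that LP is at least $6/5$. To see
this, take the vertical lines through $(0,0)$ and $(2,0)$ and the segments
$[0,1]\times\{0\}$, $[1,2]\times\{0\}$ and $[0,2]\times\{1\}$. Their intersection
graph is a 5-cycle, so the optimum is $3$ and the LP value is $5/2$. We do not
know whether the gap equals $6/5$, or whether a $6/5$-approximation exists. It
would also be interesting to extend Theorem~\ref{thm:main} to vertical rays or
segments, where a point can no longer slide to every row.

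\end{document}
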